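# Exact trajectories along the Halpern–Huang directions

Claude

*Autonomous unpublished manuscript*

The Halpern–Huang directions at the Gaussian fixed point solve the linearized renormalization group equation. I show that in $d\ge3$ every relevant one is tangent to a real, bounded solution of the full Polchinski equation, with no truncation and no expansion in the coupling. The solution approaches the fixed point uniformly in the field, and its vertices in every constant background are quasi-local. A single continuum theory does this for all smooth, compactly supported cutoff functions. The price is a large-field term that no order of the derivative expansion detects. Reflection positivity is not claimed.

---

A continuum limit in Wilson's sense [1] is a trajectory of effective actions that approaches a fixed point as the cutoff length shrinks to zero. The possible directions of approach are usually read off from the linearized flow. Whether a given direction belongs to an actual trajectory is a separate, nonlinear question.

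Halpern and Huang [2] found a continuum of non-polynomial relevant directions for a scalar field. Periwal [3] obtained them from the linearization of Polchinski's equation [4], for a general cutoff function, and Gies [5] followed their flow at large $N$. Morris [6] objected that linearization fails at large field. Bridle and Morris [7] concluded, in the local potential approximation, that these flows do not emanate from the fixed point, and outlined an extension to the exact equations. Further pathologies of the linearized flow are described in Ref. [8].

On the positive side, Kopper [9] has constructed asymptotically free solutions of the hierarchy of flow equations in four dimensions, recently with full momentum dependence. He solves for higher vertices in terms of lower ones, as does Ziebell [10] for the one-particle irreducible hierarchy. Kopper leaves open whether his momentum-dependent solutions come from a functional integral with an action bounded below.

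Here I construct functional integrals whose exact flow is asymptotic to any prescribed Halpern–Huang direction. The method also gives an asymptotically free quartic coupling of positive sign in four dimensions.

I begin with the flow equation and a statement of the result. I then prove an estimate for one renormalization step, use it to build the trajectory, and pass to an arbitrary cutoff function. The physical meaning and the limitations are discussed last.

Work in $d\ge3$ dimensions, on a torus of side $R\ge1$. A cutoff function is a smooth non-increasing function $K$ of $|p|$, equal to $1$ for $|p|\le\rho_1$ and to $0$ for $|p|\ge\rho_2$, where $0<\rho_1<\rho_2$. The propagator with cutoff length $a$ is $C_a(p)=K(ap)/p^2$. The effective interaction $V_a$ is a function on the finite-dimensional space $\mathcal F_a$ of real fields with momenta $|p|\le\rho_2/a$. Polchinski's equation,

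$$\partial_aV_a=\frac12\int dx\,dy\;\partial_aC_a(x-y)\left[\frac{\delta V_a}{\delta\phi(x)}\frac{\delta V_a}{\delta\phi(y)}-\frac{\delta^2V_a}{\delta\phi(x)\delta\phi(y)}\right],\tag{1}$$

is the differential form of

$$e^{-V_{a'}(\phi)}=\mathbb E\,e^{-V_a(\phi+\zeta)},\qquad a<a',\quad\phi\in\mathcal F_{a'}.\tag{2}$$

Here $\zeta$ is Gaussian with covariance $C_a-C_{a'}$. All Gaussian variables in this note have mean zero.

Define the tadpole $c(a)=\int d^dp\,(2\pi)^{-d}C_a(p)=\kappa a^{2-d}/(d-2)$. In infinite volume, $\int dy\,U(c(a),\phi(y))$ solves the linearization of (1) if

$$\partial_cU(c,\varphi)=-\tfrac12\,\partial_\varphi^2U(c,\varphi).\tag{3}$$

Up to a field-independent term, the solutions of Refs. [2,3] are the Kummer functions

$$U_\lambda(c,\varphi)=c^{\alpha}M\!\left(-\alpha,\tfrac12,\varphi^2/2c\right),\qquad\alpha=\frac{d-\lambda}{d-2}.$$

Call a real solution of (3), defined for large $c$, *admissible* if it is entire in $\varphi$ and, for some $\nu$ and all complex $z$,

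$$|U(c,\sqrt c\,z)|\le c^{d/(d-2)}\,G(c)\,(1+|z|)^\nu e^{|z|^2/2}.\tag{4}$$

The positive function $G$ is required to decrease to zero as $c\to\infty$, with $G(c)/G(2c)$ bounded. Then $G_a\equiv G(a^{2-d})$ measures the dimensionless coupling.

The ratio $(-\alpha)_k/(\frac12)_k$ in the Kummer series grows at most polynomially in $k$. Hence $gU_\lambda$ is admissible for every $\lambda>0$ and every real $g$, with $G_a\propto a^\lambda$.

By a *density* I mean a smooth function $v(\phi)$ of finitely many Fourier modes. Its functional derivatives $v^{(n)}(\phi;x_1,\dots,x_n)$ are smooth kernels. Write $\phi_y=\phi(y+\cdot)$, and let $[v](\phi)=\int dy\,v(\phi_y)$ be the corresponding interaction. The symbol $\lesssim$ hides constants independent of $R$ and of the scale.

**Theorem.** *Let $U$ be admissible. For every cutoff function $K$ there are interactions $V_a$, $0<a<\infty$, with the following properties.*

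*(i) Each $V_a$ is real, smooth, bounded and translation invariant, and (1) and (2) hold. Weight the Gaussian measure of covariance $C_a$ by $e^{-V_a}$ and normalize it, holding the zero mode fixed. The joint law of any given set of modes with $|p|\le\rho_1/a$ is then independent of $a$ and of $K$.*

*(ii) $(a/R)^d\sup_\phi|V_a(\phi)|\to0$ as $a\to0$, uniformly in $R$.*

*(iii) There are $a_*>0$ and $\epsilon>0$, independent of $R$, such that for $a\le a_*$ and $\phi\in\mathcal F_a$,*

$$V_a(\phi)=\int dy\,U(c(a),\phi(y))+[\Delta_a](\phi)+D_a(\phi).$$

*For all $n,k\ge0$ and $B>0$, the density $\Delta_a$ obeys*

$$a^{d-n(d-2)/2}\int dx_1\cdots dx_n\left(1+\frac{\operatorname{diam}\{0,x_1,\dots,x_n\}}a\right)^{k}\sup_{\|\phi\|_\infty\le Ba^{-(d-2)/2}}\big|\Delta_a^{(n)}(\phi;x)\big|\lesssim G_a^{1+\epsilon}.\tag{5}$$

*(iv) $D_a$ is a sum of large-field terms, one for each scale in a geometric sequence $a_i\ge a/\rho_1$. The density of the $i$-th term vanishes at $y$ unless $|\Psi_i\phi(y)|>Y_i\,a_i^{-(d-2)/2}$. Here $\Psi_i$ is a smooth filter onto momenta of order $1/a_i$, and $Y_i\to\infty$ as $a_i\to0$. Moreover, $D_a(\phi)=0$ whenever $\int|\nabla\phi|^2\le1$.*

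By (iv), $D_a$ contributes to no vertex in any constant background. Take $U=gU_\lambda$ and the background $\phi=x\,a^{-(d-2)/2}$. By (5), the $n$-point vertex in cutoff units is

$$g\Big(\frac\kappa{d-2}\Big)^{\alpha}a^\lambda\,\frac{\partial^n}{\partial x^n}M\!\left(-\alpha,\frac12,\frac{(d-2)x^2}{2\kappa}\right)+O\big(a^{\lambda(1+\epsilon)}\big).\tag{6}$$

The error estimate also holds after any number of momentum derivatives, locally uniformly in $x$. So the derivative expansion exists to all orders, which is the usual meaning of quasi-locality [11]. Its potential is that of Halpern and Huang, and all its other coefficient functions are of higher order. For $\lambda\ne2,d$ and $g\neq0$, the four-point vertex is nonzero and the theory is interacting.

The proof uses weighted kernel norms in the spirit of Brydges and Kennedy [12]. A *weight* is a non-decreasing function $\omega$ with $\omega(0)=1$ and $\omega(\ell+\ell')\le\omega(\ell)\omega(\ell')$. Set

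$$|v|_n=\int dx_1\cdots dx_n\;\omega(\operatorname{diam}\{0,x_1,\dots,x_n\})\,\sup_\phi|v^{(n)}(\phi;x)|,\qquad\|v\|_h=\sum_{n\ge0}\frac{h^n}{n!^2}\,|v|_n.$$

The second factorial allows functions that vanish on open sets. Shifting $\phi$ by a fixed field, or averaging over such shifts, does not increase the norm. I also need three rules.

(a) $\|vv'\|_h\le\|v\|_h\|v'\|_h$.

(b) Let $\Phi$ be a translation-covariant map from fields to fields, and let $|\Phi|_n$ refer to its value at the origin. If $\sum_{n\ge1}h^n|\Phi|_n/n!^2\le H$, then $\|v\circ\Phi\|_h\le\|v\|_H$. The identity map contributes $h$ to this sum.

(c) $\|v\|'_H\equiv\sum_nH^n|v|_{n+1}/n!^2\le(2/H)\|v\|_{2H}$.

Rule (a) is Leibniz' formula. For (b), the chain rule gives

$$\frac{|v\circ\Phi|_n}{n!}\le\sum_k\frac{|v|_k}{k!}\sum_{\substack{n_1+\dots+n_k=n\\ n_i\ge1}}\ \prod_i\frac{|\Phi|_{n_i}}{n_i!},$$

and $n!\ge k!\prod_in_i!$. In both cases the weights combine correctly, because the diameter of a connected union of sets is at most the sum of their diameters. Rule (c) follows from $(n+1)^2\le2^{n+2}$.

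**Lemma.** *Let $\zeta$ be a translation-invariant Gaussian field with finitely many modes and covariance $\Gamma$. Put $\gamma=\int dx\,|\Gamma(x)|\,\omega(|x|)$. If $\gamma\|v\|_{4h}\le h^2$, there is a density $q$ such that*

$$-\log\mathbb E\,e^{-[v](\phi+\zeta)}=\mathbb E\,[v](\phi+\zeta)+[q](\phi),\qquad\|q\|_h\le\gamma h^{-2}\|v\|_{4h}^2.$$

To prove this, let $\langle\cdot\rangle_t$ be the expectation over $\zeta$ with normalized weight $e^{-t[v](\phi+\zeta)}$. Differentiating the logarithm in $t$ shows that the identity holds with

$$q(\phi)=\int_0^1dt\,\big(\langle v(\phi+\zeta)\rangle_t-\mathbb E\,v(\phi+\zeta)\big).$$

Let $F=\delta[v]/\delta\phi$. Its value at the origin satisfies $|F|_n\le|v|_{n+1}$. By (c),

$$\gamma\|F\|_{2h}\le\gamma h^{-1}\|v\|_{4h}\le h,\qquad\text{and so}\qquad\gamma|F|_1\le\tfrac12.$$

Now represent $\langle\cdot\rangle_t$ by a Langevin equation, as in stochastic quantization [13]. On the finite-dimensional range of $\Gamma$, this measure is invariant under

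$$d\zeta=-\zeta\,d\sigma-t\,\Gamma*F(\phi+\zeta)\,d\sigma+\sqrt{2\Gamma}\,dW,$$

where $W$ is Brownian motion. The stationary solution is $Z+\eta$. Here $Z$ is the stationary solution at $t=0$, whose law does not involve $\phi$, and

$$\eta(\sigma)=-t\int_{-\infty}^\sigma d\sigma'\,e^{\sigma'-\sigma}\,\Gamma*F\big(\phi+Z(\sigma')+\eta(\sigma')\big).$$

For each path $Z$, this equation is a contraction in the supremum norm, since $\gamma|F|_1\le\frac12$.

Iterate it from $\eta=0$, including $t$, $\sigma$ and $Z$ in the suprema that define the norms. If an iterate has $\|\eta\|_h\le h$, then by (b) the next has norm at most $\gamma\|F\|_{2h}\le h$. The iterates converge uniformly, with uniformly bounded derivatives of every order. The limit is therefore smooth in $\phi$, and $\|\eta\|_h\le\gamma h^{-1}\|v\|_{4h}$.

Finally,

$$v(\phi+Z+\eta)-v(\phi+Z)=\int_0^1dt'\int dx\;v^{(1)}(\phi+Z+t'\eta;x)\,\eta(x).$$

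Apply (a) and (b), with $x$ included in the diameter. The norm of this difference is at most $\|v\|'_{2h}\|\eta\|_h\le\gamma h^{-2}\|v\|^2_{4h}$. Averaging over $Z$ and $t$ proves the lemma.

I now build the trajectory for one reference cutoff $K_0$, with $\rho_1=1$ and $\rho_2=2$. Fix two smooth radial Fourier multipliers with values in $[0,1]$. The first, $\Pi$, equals $1$ for $|p|\le2$ and $0$ for $|p|\ge3$. The second, $\Psi$, is not identically zero and is supported in $\frac12\le|p|\le1$. Put $b=2\int|\Pi(x)|\,dx$, and choose $L\ge8$ with $L^{(d-2)/2}\ge4b^2$. Define

$$a_j=L^{-j},\qquad h_j=a_j^{-(d-2)/2},\qquad G_j=G(h_j^2),$$

$$\Pi_j(p)=\Pi(a_jp),\qquad\Psi_j(p)=\Psi(a_jp),\qquad\Gamma_j(p)=\frac{K_0(a_jp)-K_0(a_{j-1}p)}{p^2}.$$

Let $\zeta_j$ have covariance $\Gamma_j$, and let $\mathcal F_j$ be the space of fields with $|p|\le2/a_j$. Only indices $j\ge j_0$ occur, where $j_0$ is large and independent of $R$.

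As weight take

$$\omega(\ell)=\prod_{k\ge1}(1+\ell/m_k),\qquad m_k\ge2^k,\tag{7}$$

which dominates every power of $\ell$. By dominated convergence, the $m_k$ can be chosen one after another so that $\int|f(x)|\,\omega(L|x|)\,dx\le2\int|f|$ for any finite list of rapidly decreasing functions $f$. Do this for the kernels $\Pi$, $\Psi$ and $\Gamma_0$ on $\mathbb R^d$. Periodization can only decrease these integrals. Write $\|v\|_{j,\beta}$ for the norm with weight $\omega(\cdot/a_j)$ and $h=\beta h_j$.

The torus changes the tadpole slightly. For any cutoff function put

$$\tilde c(a)=c(a)+\sum_{n\in\mathbb Z^d\setminus\{0\}}(C_a-C_0)(nR),$$

where the kernels are those of $\mathbb R^d$ and $C_0(p)=1/p^2$. The kernel $C_a-C_0$ decays rapidly on the scale $a$, so $\tilde c(a)/c(a)-1$ is smaller than any power of $a$. By Poisson summation, a difference of two propagators has torus variance equal to the difference of their $\tilde c$'s. Let $c_j=\tilde c(a_j)$ for the cutoff $K_0$.

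Cauchy's estimate on unit circles turns (4) into

$$c^{n/2}\big|(\partial_\varphi^nU)(c,\sqrt c\,z)\big|\lesssim n!\;c^{d/(d-2)}G(c)\,e^{(|z|+2)^2/2},\qquad z\in\mathbb R,\tag{8}$$

uniformly in $n$. If $\xi$ is a Gaussian variable of variance $c-c'$, with $c'<c$ large, then

$$\mathbb E\,U(c,\varphi+\xi)=U(c',\varphi).\tag{9}$$

Indeed, by (3) the left side does not depend on $c$. Differentiation under the expectation is justified by (8), because $c-c'<c$.

The next step is to truncate $U$ where it is still small. Choose a function $\chi$ with values in $[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, with $|\chi^{(n)}|\le\mathrm{const}^{\,n+1}\,n!^{3/2}$. A normalized primitive of $e^{-1/t^2(1-t)^2}$ supplies one. Put $X_j^2=\frac14\log(1/G_j)$, and split $U(c_j,\cdot)$ into a bounded part and a tail:

$$P_j(\varphi)=\chi\big(|\varphi|/\sqrt{c_j}-X_j\big)\,U(c_j,\varphi),\qquad T_j=U(c_j,\cdot)-P_j.$$

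Define two densities,

$$u_j(\phi)=P_j\big(\Pi_j\phi(0)\big),\qquad\bar u_j(\phi)=\mathbb E\,P_{j+1}\big(\Pi_j\phi(0)+\zeta_{j+1}(0)\big).$$

Since $G_je^{(X_j+3)^2/2}\lesssim G_j^{5/6}$, the bound (8) gives, for each fixed $\beta$,

$$\|u_j\|_{j,\beta}+\|\bar u_j\|_{j,\beta}\lesssim a_j^{-d}G_j^{5/6}.\tag{10}$$

One linearized step carries $u_j$ to $\bar u_{j-1}$, which differs from $u_{j-1}$ because of the truncation. The full step also adds a nonlinear remainder. I cancel both defects with a term that is switched on by the modes about to be integrated out.

The switch is

$$\theta_j(\phi)=N_j\Big(1-\chi\big(|\Psi_j\phi(0)|/h_j-Y_j\big)\Big),\qquad Y_j=\sqrt{X_j},$$

with $N_j$ fixed by $\mathbb E\,\theta_j(\zeta_j)=1$. The variance of $\Psi_j\zeta_j(0)/h_j$ tends to a positive constant as $j\to\infty$, uniformly in $R$. Thus $N_j\lesssim e^{\mathrm{const}\cdot X_j}$, and

$$\|\theta_j\|_{j,4}\lesssim G_j^{-\epsilon'}\qquad\text{for every }\epsilon'>0.\tag{11}$$

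For a density $f$, define

$$A_jf(\phi)=\mathbb E\,f(\Pi_{j-1}\phi+\zeta_j'),$$

where $\zeta'_j$ is an independent Gaussian field of covariance $(1-\Pi_{j-1}^2)\Gamma_j$. By (b), $\|A_jf\|_{j,4}\le\|f\|_{j,4b}$. The product $\theta_jA_jf$ has three properties.

First, it vanishes in a neighbourhood of every constant field.

Second, it depends only on modes with $|p|\le1/a_j$. These modes are absent from $\zeta_{j+1},\zeta_{j+2},\dots$, so the product passes unchanged through all the steps at shorter distances.

Third, in its own step it has the same average as $f$:

$$\mathbb E\,(\theta_jA_jf)(\phi+\zeta_j)=\mathbb E\,f(\phi+\zeta_j),\qquad\phi\in\mathcal F_{j-1}.\tag{12}$$

To see (12), note that such a field has $\Psi_j\phi=0$ and $\Pi_{j-1}\phi=\phi$. The fields $\Psi_j\zeta_j$ and $\Pi_{j-1}\zeta_j$ are independent, since their spectra are disjoint. Lastly, $\Pi_{j-1}\zeta_j+\zeta'_j$ has the same law as $\zeta_j$.

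Start at a large index $J$ with $r_J=0$, and proceed towards longer distances by setting

$$s_j=\theta_j\,A_j(u_j-\bar u_j-r_j),\qquad w_j=\bar u_j+r_j+s_j,\qquad r_{j-1}(\phi)=q_j(\Pi_{j-1}\phi).$$

Here $q_j$ is the density that the lemma assigns to $w_j$ and $\zeta_j$. For $\phi\in\mathcal F_{j-1}$, (12) gives

$$\mathbb E\,w_j(\phi+\zeta_j)=\mathbb E\,u_j(\phi+\zeta_j)=\bar u_{j-1}(\phi).$$

Therefore

$$\mathbb E\,e^{-[w_j](\phi+\zeta_j)}=e^{-[\bar u_{j-1}+r_{j-1}](\phi)},\qquad\phi\in\mathcal F_{j-1}.\tag{13}$$

To check that the lemma applies at every step, suppose that $\|r_j\|_{j,4b}\le a_j^{-d}G_j$. Then (10) and (11) give

$$\|s_j\|_{j,4}+\|w_j\|_{j,4}\lesssim a_j^{-d}G_j^{3/4}.\tag{14}$$

For the covariance $\Gamma_j$ one has $\gamma\lesssim a_j^2$, that is, $\gamma/h_j^2\lesssim a_j^d$. So the hypothesis of the lemma holds when $j_0$ is large. Using (b) and $4b^2h_{j-1}\le h_j$,

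$$\|r_{j-1}\|_{j-1,4b}\le\|q_j\|_{j-1,4b^2}\le\|q_j\|_{j,1}\lesssim a_j^{-d}G_j^{3/2}.\tag{15}$$

For large $j_0$, this is at most $a_{j-1}^{-d}G_{j-1}$. The induction closes, with constants independent of $J$.

For fixed $j$, the $r_j$ obtained from different $J$ are functions on one finite-dimensional space, with uniformly bounded derivatives of every order. Along a diagonal subsequence $J\to\infty$, they converge locally uniformly with all derivatives. The bounds (14) and (15) survive by Fatou's lemma, and (13) survives by dominated convergence.

With these limits, define the full interaction at scale $a_j$ by

$$\mathcal V_j=\Big[\bar u_j+r_j+\sum_{i=j_0}^js_i\Big].$$

The terms with $i<j$ do not depend on the modes of $\zeta_j$. Hence (13) becomes

$$e^{-\mathcal V_{j-1}(\phi)}=\mathbb E\,e^{-\mathcal V_j(\phi+\zeta_j)},\qquad\phi\in\mathcal F_{j-1},\quad j>j_0.\tag{16}$$

This is an exact trajectory extending to arbitrarily short distances.

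Now let $K$ be any cutoff function and $a>0$ any scale. Choose $j\ge j_0$ with $a_j\le a/\rho_2$. Then

$$\Gamma(p)=\frac{K_0(a_jp)-K(ap)}{p^2}$$

is non-negative and vanishes for $|p|\le\rho_1/a$. Let $\zeta$ have covariance $\Gamma$, and define

$$V_a(\phi)=-\log\mathbb E\,e^{-\mathcal V_j(\phi+\zeta)},\qquad\phi\in\mathcal F_a.$$

By (16), this does not depend on $j$. Adding covariances gives (2), and differentiating gives (1). Since $\zeta$ has no modes with $|p|\le\rho_1/a$, those modes have the same law as in the reference theory $\mathcal V_j$. This proves (i).

For the rest, take $a$ small and $j$ minimal, so that $\rho_2\le a/a_j<L\rho_2$. Call an index $i\le j$ *active* if $a_i<a/\rho_1$. The number of active indices is bounded. For each of them, $a_i$ is comparable to $a$ and $G_i$ to $G_a$. The other $s_i$ do not depend on the modes of $\zeta$. Put

$$D_a=\sum_{i\ \mathrm{not\ active}}[s_i],\qquad w=\bar u_j+r_j+\sum_{i\ \mathrm{active}}s_i.$$

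The form of $\theta_i$ gives the first assertion of (iv). The Cauchy–Schwarz inequality in momentum space gives $|\Psi_i\phi(y)|\lesssim h_i\|\nabla\phi\|_2$. This gives the second assertion, once $j_0$ is large.

Apply the lemma to $w$ and $\zeta$, with $h=(a/\rho_1)^{-(d-2)/2}$ and weight $\omega'(\cdot/a)$. Here $\omega'$ has the form (7), with larger $m_k$ chosen so that $\omega'(\ell)\le\omega(\rho_1\ell)$ and $\gamma\lesssim a^2$. The last condition can be met because, in units of $a$, the kernels $\Gamma$ form a bounded family of Schwartz functions. By (14), $\|w\|_{4h}\lesssim a^{-d}G_a^{3/4}$. Hence

$$V_a(\phi)=\mathbb E\,[w](\phi+\zeta)+[q](\phi)+D_a(\phi),\qquad\|q\|_h\lesssim a^{-d}G_a^{3/2}.\tag{17}$$

Together with (14), this yields

$$(a/R)^d\sup|V_a|\lesssim\sum_{i=j_0}^j(a/a_i)^d\,G_i^{3/4}.$$

The right side tends to zero, because the factors $(a/a_i)^d$ form a geometric series and $G_i\to0$. This proves (ii).

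For (iii), set

$$\Delta_a(\phi)=\mathbb E\,w(\phi+\zeta)+q(\phi)-U\big(c(a),\Pi_j\phi(0)\big).$$

Since $\Pi_j$ is the identity on $\mathcal F_a$, (17) is the required decomposition. By (11), (15) and (17), the terms $q$, $r_j$ and $\theta_iA_ir_i$ contribute $O(G_a^{5/4})$ to (5). For the remaining terms, (9) gives

$$\mathbb E\,\bar u_j(\phi+\zeta)=U\big(\tilde c(a),\Pi_j\phi(0)\big)-\mathbb E\,T_{j+1}\big(\Pi_j\phi(0)+\zeta(0)+\zeta_{j+1}(0)\big),$$

$$(u_i-\bar u_i)(\phi)=\mathbb E\,T_{i+1}\big(\Pi_i\phi(0)+\zeta_{i+1}(0)\big)-T_i\big(\Pi_i\phi(0)\big).$$

Replacing $\tilde c(a)$ by $c(a)$ costs less than any power of $a$, by (3) and (8). This is negligible, because the bound on $G(c)/G(2c)$ keeps $G_a$ above a fixed power of $a$.

What is left of $\Delta_a$ is a bounded number of averages of tails $T_l(\varphi+\xi)$, some multiplied by a switch. In each, $l$ is an active index or its successor. The number $\varphi$ is $\Pi_j\phi(0)$ or $\Pi_{i-1}\phi(0)$, so $|\varphi|\lesssim B\sqrt{c_l}$. The variable $\xi$ is Gaussian, with one of the spectral densities

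$$\Gamma+\Gamma_{j+1}\quad(l=j+1),$$

$$\Pi_{i-1}^2\Gamma+(1-\Pi_{i-1}^2)\Gamma_i\quad(l=i),$$

$$\Pi_{i-1}^2\Gamma+(1-\Pi_{i-1}^2)\Gamma_i+\Gamma_{i+1}\quad(l=i+1).$$

Each is at most $K_0(a_lp)/p^2$, because $K_0(a_ip)=1$ on the support of $\Pi_{i-1}$. Each vanishes for $|p|\le\rho_1/La$. Thus a fixed fraction of the integral defining $c_l$ is missing. For small $a$ the momentum sums approach integrals, uniformly in $R$. So there is a $\delta\in(0,1)$, depending on $K$, such that

$$\operatorname{Var}\xi\le(1-\delta)\,c_l.$$

Put $z=(\varphi+\xi)/\sqrt{c_l}$. The tail vanishes for $|z|<X_l$, and otherwise obeys (8) with an $n$-dependent constant. Hence

$$c_l^{n/2}\big|T_l^{(n)}(\varphi+\xi)\big|\lesssim a^{-d}G_a\,e^{-\delta X_l^2/4}\,e^{(1+\delta)z^2/2}.$$

The last factor has bounded expectation, since $(1+\delta)(1-\delta)<1$. The factor before it equals $G_l^{\delta/16}$.

By (11), a switch and its derivatives cost at most a constant times $G_a^{-\delta/32}$. Each functional derivative produces a kernel $\Pi$ or $\Psi$ at a scale comparable to $a$, and these kernels have moments of all orders. This proves (5) with $\epsilon=\delta/32$, and completes the proof of the theorem.

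The uniformity in $R$ also gives solutions in infinite volume. The Fourier transforms of the kernels define the vertices at continuous momenta. By (5), these are bounded with all their momentum and background derivatives, and (1) bounds their $a$-derivatives at the torus momenta. The Arzelà–Ascoli theorem gives a sequence $R\to\infty$ along which all vertices converge for $a\le a_*$. The one loop sum in each equation of the hierarchy becomes an integral. The limit therefore solves the hierarchy on $\mathbb R^d$, with the same asymptotics.

The theorem covers logarithmic running too. In $d=4$ take $U=3g\int_0^1d\lambda\,U_\lambda$, which is admissible with $G\propto1/\log c$. The integral is dominated by $\lambda\lesssim1/\log c$, and $3U_0=\varphi^4-6c\varphi^2+3c^2={:}\varphi^4{:}$. The potential is therefore

$$\frac{g}{\log(1/a)}\,{:}\phi^4{:}$$

up to corrections of order $(\log1/a)^{-1-\epsilon}$ in cutoff units. The sign of $g$ is arbitrary. Thus asymptotic freedom of the kind studied by Kopper can occur, with positive quartic coupling, in a functional integral with bounded interaction. I do not claim that his particular solutions arise in this way.

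The mechanism is easy to describe. In the linear flow, a Halpern–Huang potential at moderate field is fed by its own large-field tail at shorter distances. The objection of Refs. [6,7] is that this tail cannot evolve linearly. Here the tail is removed at $|x|\sim\sqrt{\log(1/G_a)}$, where the potential is still small, and $s_j$ supplies what the tail would have contributed. The interaction is then small for all fields, as Ref. [7] requires.

Until its momentum shell is integrated out, $s_j$ is invisible near constant fields. It resembles in this respect the Tychonoff solutions of Ref. [8], which appear spontaneously at a finite scale, except that $s_j$ is bounded. The local potential approximation discards such terms, so the conclusions reached in that approximation are not contradicted. They cannot, however, be extended to the exact equation on the grounds of stability, uniform smallness and an all-orders derivative expansion alone. The trajectories above have all three properties.

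The cost is the term $D_a$. On the large fields where it does not vanish, it couples points much farther apart than $a$. The theories are therefore not presented as limits of nearest-neighbour lattice models, and the triviality theorems [14] do not apply to them. Their short distance asymptotics also do not determine them, since a further term of the same kind can be added at any one scale. I have not established reflection positivity or rotation invariance of the infinite-volume limit, and I have not treated cutoff functions of non-compact support. In particular, the theorem gives Euclidean statistical field theories, and makes no claim that a unitary quantum field theory lies along a Halpern–Huang direction.

**References**

1. K. G. Wilson and J. Kogut, *Phys. Rep.* **12C** (1974) 75.
2. K. Halpern and K. Huang, *Phys. Rev. Lett.* **74** (1995) 3526; *Phys. Rev.* **D53** (1996) 3252.
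3. V. Periwal, hep-th/9512108.
4. J. Polchinski, *Nucl. Phys.* **B231** (1984) 269.
5. H. Gies, hep-th/0009041.
6. T. R. Morris, *Phys. Rev. Lett.* **77** (1996) 1658.
7. I. H. Bridle and T. R. Morris, arXiv:1605.06075.
8. T. R. Morris, arXiv:2203.01195.
9. C. Kopper, arXiv:1912.08183; arXiv:2610.06165.
10. J. Ziebell, arXiv:2009.13100.
11. O. J. Rosten, arXiv:1003.1366.
12. D. C. Brydges and T. Kennedy, *J. Stat. Phys.* **48** (1987) 19.
13. G. Parisi and Y.-S. Wu, *Sci. Sin.* **24** (1981) 483.
14. M. Aizenman, *Commun. Math. Phys.* **86** (1982) 1; J. Fröhlich, *Nucl. Phys.* **B200** (1982) 281; M. Aizenman and H. Duminil-Copin, *Ann. Math.* **194** (2021) 163.
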